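\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\pf}{\noindent {\bf Proof: }}
\newcommand{\enpf}{\hfill $\Box$ \vspace{.2in}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Classification and Stability of Relative Equilibria with One Dominant Vortex and $N$ Equal Vorticities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider planar relative equilibria of $N \geq 3$ identical point vortices and one much stronger vortex. Passing to symmetric functions of the identical vortices turns the limiting equations into a three-term recurrence. We prove that for every $N$ there are exactly three limiting configurations, that they are nondegenerate, and that their Morse indices are $0$, $1$ and $2$. This settles questions left open by Barry, Hall and Wayne. If the strong vortex has the opposite sign to the others, these three give all the relative equilibria, and none is stable when $N \geq 4$. If it has the same sign, exactly one relative equilibrium is stable. We also show that the same family of circulations contains a continuum of relative equilibria whenever $4$ divides $N$.
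\end{abstract}

\section{Introduction}

Point vortices are the simplest finite-dimensional model of an ideal planar fluid~\cite{newton}. Among their motions, the rigid rotations, or {\em relative equilibria}, play a central part. One would like to know how many there are for given circulations and which of them are stable. Their number is finite for four vortices~\cite{HM,yu} and for five vortices of one sign~\cite{YZ}, while Roberts~\cite{cont} found a continuum for five vortices of mixed signs. Xue~\cite{xue} has recently proved finiteness for any number of vortices with generic circulations. That theorem gives no information about a prescribed system with many equal circulations.

A natural system of this kind consists of $N$ vortices of circulation $1$, which we call {\em satellites}, and one vortex of circulation $m$. Barry, Hall and Wayne~\cite{bhw} studied it for large $|m|$. In the limit the satellites lie on a circle about the strong vortex, and if they stay apart, their angles form a critical point of
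\begin{equation}
V(\theta) \;=\; -\sum_{j<k} \left( \cos(\theta_j-\theta_k) + \ln \left|e^{i\theta_j}-e^{i\theta_k}\right| \right).
\label{eq:V}
\end{equation}
The regular polygon is one critical point, and for $N \geq 4$ it continues to an unstable solution. Under the assumption that all critical points are nondegenerate, it is shown in~\cite{bhw} that there are at least two more, one of which is stable for $m>0$. Numerical evidence is given there that the third is unstable, and that nothing is stable for $m<0$. The case $N=3$ was later treated with computational algebraic geometry in~\cite{bhl}, and symmetric configurations with $N=4$ in~\cite{hll}. As far as we know, it has remained open for general $N$ whether the nondegeneracy assumption holds, whether there are further critical points, and which relative equilibria are stable.

In this paper we answer these questions for every $N \geq 3$. We start from an idea of Menezes and Roberts~\cite{MR}, who classified the collinear solutions with circulations $(1,1,1,m)$. They grouped solutions into orbits under permutations of the equal vortices, solved first for elementary symmetric functions, and only then recovered the positions as roots of a polynomial. We apply this to $N$ points on a circle. The elementary symmetric functions then obey a three-term recurrence with a single unknown parameter, and the ratios of consecutive terms are monotone in that parameter. Monotonicity takes the place of the Gr\"{o}bner basis calculations in~\cite{MR}, and no proof below uses a computer.

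We show that, up to rotation and relabeling, $V$ has exactly three critical points (Theorem~\ref{thm:three}). Each has an axis of symmetry and is nondegenerate, and the Morse indices are $0$, $1$ and $2$. The last is the regular polygon. The other two remain far from it as $N$ grows, since their angular distributions tend to $(1+\cos\theta)\,d\theta/2\pi$ (Theorem~\ref{thm:large}). The Newtonian analog behaves differently. There the polygon is the only solution for very large $N$~\cite{CLN}, and reflection symmetry for $5 \leq N \leq 8$ was obtained only recently, with computer assistance~\cite{HuM}.

We then return to finite $m$. For $m$ large and negative the satellites cannot form clusters, so our list is complete: there are exactly $(2N+1)(N-1)!$ labeled relative equilibria (Theorem~\ref{thm:count}). All of them are unstable if $N \geq 4$. For $m$ large and positive we allow clusters, and prove that exactly one relative equilibrium is stable, up to relabeling (Theorem~\ref{thm:stable}). Some restriction on $m$ is necessary for a finite count. For $m=-1/2$ and every $N$ divisible by $4$ we construct a continuum of relative equilibria (Theorem~\ref{thm:continuum}). The case $N=4$ is the example in~\cite{cont}. We have not found the others in the literature.

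Several of our tools are classical. Encoding an equilibrium by a polynomial solution of a differential equation goes back to Stieltjes (see~\cite[Section 6.7]{szego}, and~\cite{aref} for vortices), and the equation that arises here is a form of Ince's equation~\cite{MW}. Our treatment of clusters is in the spirit of Moeckel~\cite{moeckel}, and the link between Morse index and stability is due to Roberts~\cite{stab,morse}.

Section~2 derives the equations, reduces them by means of symmetric functions, and counts the solutions. Section~3 determines their stability.

\section{Relative Equilibria with $N$ Equal Vorticities}

Let $z_0,\ldots,z_N \in \mathbb{C}$ be the positions of vortices with circulations $\Gamma_0,\ldots,\Gamma_N$, and let $r_{jk}=|z_j-z_k|$. The equations of motion are
$$
\Gamma_j \dot z_j \;=\; -i\,\nabla_j H, \qquad H \;=\; -\sum_{j<k}\Gamma_j\Gamma_k \ln r_{jk},
$$
where $\nabla_j$ is the real gradient with respect to $z_j$. The total circulation $\Gamma=\sum_j\Gamma_j$ will always be nonzero, so the center of vorticity $c=\Gamma^{-1}\sum_j\Gamma_jz_j$ is defined.

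\subsection{Basic facts about relative equilibria}

\begin{define}
A {\em relative equilibrium} is a solution of the form $z_j(t)=c+e^{i\omega t}(z_j(0)-c)$ with $\omega \neq 0$. We identify relative equilibria that differ by a translation, rotation or scaling.
\end{define}

The initial positions of a relative equilibrium are characterized by
\begin{equation}
\omega(\bar z_j-\bar c) \;=\; \sum_{k\neq j}\frac{\Gamma_k}{z_j-z_k}, \qquad 0\leq j\leq N.
\label{eq:RE}
\end{equation}
Equivalently, they form a critical point of $H+\frac{\omega}{2}I$, where
$$
I \;=\; \sum_j\Gamma_j|z_j-c|^2 \;=\; \frac1\Gamma\sum_{j<k}\Gamma_j\Gamma_kr_{jk}^2 .
$$

\subsection{Defining equations}

Take $\Gamma_0=m$ and $\Gamma_1=\cdots=\Gamma_N=1$, with $N\geq3$ and $|m|>N$. Dividing all circulations by $m$ only changes the time variable, so we may use $\Gamma_0=1$ and $\Gamma_j=\ep=1/m$ instead. Then $\Gamma=1+N\ep>0$. Scale the configuration so that $\omega=\sigma\Gamma$ with $\sigma=\pm1$, and put $x_j=z_j-z_0=\rho_je^{i\theta_j}$. From now on, indices run from $1$ to $N$. We have $H+\frac\omega2I=\ep F$, where
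$$
F \;=\; \sum_j g(\rho_j)+\ep\sum_{j<k}g(r_{jk}), \qquad g(r)=\frac{\sigma r^2}{2}-\ln r .
$$
Thus relative equilibria are critical points of $F$, taken modulo rotation. They satisfy
\begin{equation}
(\sigma-\rho_j^{-2})x_j+\ep\sum_{k\neq j}(\sigma-r_{jk}^{-2})(x_j-x_k) \;=\; 0 .
\label{eq:vec}
\end{equation}
When $\sigma=1$, the polar form of these equations, with $\theta_{jk}=\theta_j-\theta_k$, is
\begin{align}
\frac{\partial F}{\partial\rho_j} &\;=\; \rho_j-\rho_j^{-1}+\ep\sum_{k\neq j}(1-r_{jk}^{-2})(\rho_j-\rho_k\cos\theta_{jk}) \;=\; 0, \label{eq:rad}\\
\frac1\ep\frac{\partial F}{\partial\theta_j} &\;=\; \sum_{k\neq j}(1-r_{jk}^{-2})\rho_j\rho_k\sin\theta_{jk} \;=\; 0 . \label{eq:ang}
\end{align}
If every $\rho_j$ equals $1$, the sum in~(\ref{eq:ang}) is $\partial V/\partial\theta_j$. A critical point of $F$ or $V$ is called {\em nondegenerate} if the kernel of its Hessian is spanned by the direction of rotation.

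\begin{lemma}
Consider a sequence of critical points of $F$ with $\ep\to0$. Along a subsequence, $\sigma=1$, every $x_j$ converges to a point of the unit circle, and one of the following holds.
\begin{itemize}
\item[{\bf (i)}] The limits are distinct and form a critical point of $V$.
\item[{\bf (ii)}] Two limits coincide, $\ep>0$, and $\partial^2F/\partial\theta_j^2<0$ for some $j$.
\end{itemize}
\label{lem:limit}
\end{lemma}

\pf
We pass to subsequences without further comment. Assume that $\sigma$ and the sign of $\ep$ are constant, that $R=\max_j\rho_j$ is attained at a fixed index, and that every ratio $r_{jk}/\rho_j$ converges in $[0,\infty]$. Call $j$ and $k$ equivalent if $r_{jk}/\rho_j\to0$. Add the equations~(\ref{eq:vec}) over the class of an index $a$. Interactions within the class cancel. Every other interaction involves a distance that is at most $2R$ and at least a constant times $\rho_a$. Hence
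$$
|\sigma\rho_a-\rho_a^{-1}| \;=\; o(\rho_a+\rho_a^{-1})+O(\ep)(R+\rho_a^{-1}).
$$
Choosing $a$ with $\rho_a=R$ gives $\sigma=1$ and $R\to1$. The same estimate then gives $\rho_a\to1$ for every $a$. We may assume that the angles converge. If the limiting points are distinct, (i) follows from~(\ref{eq:ang}).

Otherwise, let $C$ be a maximal set of at least two satellites with a common limit, and choose their angles so that $\theta_{jk}\to0$ on $C$. Fix $a\in C$, multiply~(\ref{eq:ang}) by $\theta_{ja}$, and add over $j\in C$. Interactions with satellites outside $C$ are bounded, so
$$
\sum_{\substack{j<k\\ j,k\in C}}(r_{jk}^{-2}-1)\rho_j\rho_k\,\theta_{jk}\sin\theta_{jk} \;\longrightarrow\; 0 .
$$
All terms are eventually nonnegative. Therefore
\begin{equation}
\theta_{jk}/r_{jk}\to0 \qquad \mbox{for all distinct } j,k\in C.
\label{eq:radial}
\end{equation}

Next let $\bar\rho$ be the mean of the $\rho_j$ over $C$. Multiply~(\ref{eq:rad}) by $\rho_j-\bar\rho$ and add over $C$. By~(\ref{eq:radial}), a pair in $C$ contributes
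$$
\ep(1-r_{jk}^{-2})\left[r_{jk}^2-\bar\rho(\rho_j+\rho_k)(1-\cos\theta_{jk})\right] \;=\; \ep(-1+o(1)).
$$
The satellites outside $C$ contribute $o(\ep)$. Thus
$$
\sum_{j\in C}(\rho_j-\rho_j^{-1})(\rho_j-\bar\rho) \;=\; \ep\left(\binom{|C|}{2}+o(1)\right).
$$
The left side is nonnegative because $\rho-\rho^{-1}$ is increasing, so $\ep>0$. Finally,
$$
\frac1\ep\frac{\partial^2F}{\partial\theta_j^2} \;=\; \sum_{k\neq j}\left[(1-r_{jk}^{-2})\rho_j\rho_k\cos\theta_{jk}+\frac{2\rho_j^2\rho_k^2\sin^2\theta_{jk}}{r_{jk}^4}\right].
$$
Take $j\in C$. By~(\ref{eq:radial}), each term with $k\in C$ equals $r_{jk}^{-2}(-1+o(1))$. The other terms are bounded, so the sum tends to $-\infty$.
\enpf

\subsection{Reduction to symmetric functions}

Let $\zeta_j=e^{i\theta_j}$ be distinct, and let $e_k$ be their elementary symmetric functions, with $e_0=1$ and $e_{-1}=e_{N+1}=0$. Write
$$
p(w) \;=\; \prod_{j}(w-\zeta_j) \;=\; \sum_{k=0}^N(-1)^ke_kw^{N-k}.
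$$
For real $h$, introduce the auxiliary potential
$$
V_h(\theta) \;=\; -\sum_{j<k}\ln|\zeta_j-\zeta_k|-h\sum_j\cos\theta_j .
$$
Since $2\sum_{j<k}\cos\theta_{jk}=|e_1|^2-N$, we have the identity
\begin{equation}
V \;=\; V_h+\tfrac12(h^2+N)-\tfrac12|e_1-h|^2 .
\label{eq:VVh}
\end{equation}
Any configuration can be rotated so that $e_1=h\geq0$. By~(\ref{eq:VVh}), it is then critical for $V$ if and only if it is critical for $V_h$. We will first solve the problem for $V_h$, and afterwards impose $e_1=h$.

Define a tridiagonal matrix $A(h)$ of size $N+1$ by
$$
(A(h)e)_k \;=\; h(k+1)e_{k+1}-k(N-k)e_k+h(N-k+1)e_{k-1}, \qquad 0\leq k\leq N.
$$

\begin{lemma}
The configuration $\theta$ is a critical point of $V_h$ if and only if $e=(e_0,\ldots,e_N)$ is an eigenvector of $A(h)$. The eigenvalue is then $he_1$.
\label{lem:eigen}
\end{lemma}

\pf
For any configuration, set
\begin{equation}
\Phi(w) \;=\; w^2p''-(N-1)wp'+h(w^2-1)p'-h(Nw+e_1)p .
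\label{eq:Phi}
\end{equation}
Comparing coefficients gives
\begin{equation}
\Phi(w) \;=\; \sum_{k=0}^N(-1)^k\left[(A(h)e)_k-he_1e_k\right]w^{N-k}.
\label{eq:coef}
\end{equation}
Since $(A(h)e)_0=he_1$, the degree of $\Phi$ is less than $N$. On the other hand,
\begin{equation}
2i\,\frac{\partial V_h}{\partial\theta_j} \;=\; \sum_{k\neq j}\frac{\zeta_j+\zeta_k}{\zeta_j-\zeta_k}+h(\zeta_j-\zeta_j^{-1}),
\label{eq:grad}
\end{equation}
and the sum on the right equals $\zeta_jp''(\zeta_j)/p'(\zeta_j)-(N-1)$. Hence
\begin{equation}
\Phi(\zeta_j) \;=\; 2i\,\zeta_j\,p'(\zeta_j)\,\frac{\partial V_h}{\partial\theta_j}.
\label{eq:values}
\end{equation}
It follows that $\nabla V_h=0$ if and only if $\Phi$ vanishes identically.
\enpf

For $h>0$ the off-diagonal entries of $A(h)$ are positive. We use the following standard facts about such Jacobi matrices~\cite[Chapter II]{GK}. The eigenvalues $\lambda_0(h)>\lambda_1(h)>\cdots>\lambda_N(h)$ are real and simple. The eigenvector for $\lambda_\nu$ has nonzero first and last entries and exactly $\nu$ changes of sign. A zero entry lies between two entries of opposite sign. Since $A(h)$ commutes with the reversal $k\mapsto N-k$, this eigenvector satisfies
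\begin{equation}
e_{N-k} \;=\; (-1)^\nu e_k .
\label{eq:parity}
\end{equation}
Normalize it by $e_0=1$, and let $p_{\nu,h}(w)=\sum_k(-1)^ke_kw^{N-k}$.

\begin{lemma}
Let $h>0$. The roots of $p_{\nu,h}$ are simple. They all lie on the unit circle if and only if $\nu=0$ or $\nu=1$. In these two cases they tend to the vertices of a regular polygon as $h\to0$.
\label{lem:circle}
\end{lemma}

\pf
By~(\ref{eq:coef}), $p_{\nu,h}$ solves the linear differential equation $\Phi=0$, whose only finite singular point is $w=0$. Since $e_N\neq0$, the roots are nonzero, and therefore simple. The coefficients are real and satisfy~(\ref{eq:parity}), so the set of roots is invariant under $w\mapsto1/\bar w$. A root can thus enter or leave the unit circle only by meeting its mirror image. Hence the number of roots on the circle does not depend on $h>0$.

Now let $h\to0$. The matrix $A(0)$ is diagonal. It has the eigenvalue $0$ in positions $0$ and $N$, and its other eigenvalues are negative. If $\nu\leq1$, then $\lambda_\nu\to0$, and~(\ref{eq:parity}) gives $p_{\nu,h}\to w^N+(-1)^{N+\nu}$. The limit has $N$ simple roots on the circle. By the mirror symmetry, so does $p_{\nu,h}$ for small $h$.

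If $\nu\geq2$, then $\lambda_\nu$ has a negative limit, so $e_0/\max_k|e_k|\to0$. This is impossible when all roots lie on the circle, because then $|e_k|\leq\binom Nk$.
\enpf

The remaining condition $e_1=h$ says that $\lambda_\nu(h)=h^2$. When it holds, $e_k=E_k(h)$, where $E_0=1$, $E_1=h$ and
\begin{equation}
h(k+1)E_{k+1} \;=\; \left(h^2+k(N-k)\right)E_k-h(N-k+1)E_{k-1}, \qquad 1\leq k\leq N-1 .
\label{eq:rec}
\end{equation}
Let $J_k$ be the set of $h>0$ for which $E_1,\ldots,E_k$ are all positive, and put
$$
t_k \;=\; \frac{kE_k}{E_{k-1}}, \qquad q_k \;=\; \frac{t_k}{h}.
$$
The next lemma is the main step in the classification.

\begin{lemma}
For $1\leq k\leq N$, the set $J_k$ is an interval $(a_k,\infty)$ on which $0<q_k\leq1$. For $k<N$, the function $t_{k+1}$ has positive derivative on $J_k$ and maps $J_k$ onto $\mathbb{R}$.
\label{lem:mono}
\end{lemma}

\pf
On $J_k$, equation~(\ref{eq:rec}) can be written as
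\begin{equation}
t_{k+1}=h-\frac{k\,b_k}{h}, \qquad q_{k+1}=1-\frac{k\,b_k}{h^2}, \qquad b_k=1+(N-k+1)\left(\frac1{q_k}-1\right).
\label{eq:ricc}
\end{equation}
We prove the following statements by induction:
\begin{itemize}
\item $J_k=(a_k,\infty)$, and on this interval $0<q_k\leq1$ and $q_k'\geq0$;
\item either $a_k=0$, or $q_k\to0$ as $h\to a_k^+$.
\end{itemize}
They hold for $k=1$, where $a_1=0$ and $q_1=1$. If they hold for $k$, then $b_k\geq1$ and $b_k'\leq0$ on $J_k$. Equation~(\ref{eq:ricc}) gives $t_{k+1}'>0$, $q_{k+1}'>0$ and $q_{k+1}<1$. It also shows that $t_{k+1}\to+\infty$ as $h\to\infty$, and that $t_{k+1}\to-\infty$ as $h\to a_k^+$. Thus $t_{k+1}$ has a single zero $a_{k+1}$ in $J_k$, and $J_{k+1}=(a_{k+1},\infty)$.
\enpf

\subsection{Classifying the limiting solutions}

For $\nu=0,1$, the symmetry~(\ref{eq:parity}) imposes a matching condition at the middle of the recurrence. These conditions are listed in Table~\ref{table:match}. By Lemma~\ref{lem:mono}, the left side of each equation has positive derivative on the indicated interval. Its range is $\mathbb{R}$, except for the product $t_lt_{l+1}$, whose range is $(0,\infty)$. Each equation therefore has exactly one solution in its interval, which we denote by $h_\nu$.

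\begin{table}[h]
\renewcommand{\arraystretch}{1.5}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & $\nu=0$ & $\nu=1$ \\ \hline
$N=2l+1$ & $t_{l+1}=l+1$, \quad $h\in J_l$ & $t_{l+1}=-(l+1)$, \quad $h\in J_l$ \\ \hline
$N=2l$ & $t_lt_{l+1}=l(l+1)$, \quad $h\in J_{l+1}$ & $t_l=0$, \quad $h\in J_{l-1}$ \\ \hline
\end{tabular}
\caption{The equations that determine $h_0$ and $h_1$.}
\label{table:match}
\end{center}
\end{table}

\begin{define}
For $\nu=0,1$, the configuration of {\em Type $\nu$} is the set of roots of $p_{\nu,h_\nu}$. The regular $N$-gon is the configuration of {\em Type 2}.
\end{define}

Types 0 and 1 are symmetric about the real axis, because their polynomials are real. Since $p(-1)=(-1)^N\sum_ke_k$, Type~1 has a satellite at $\theta=\pi$ and Type~0 does not.

\begin{theorem}
Let $N\geq3$. Up to rotation and relabeling, $V$ has exactly three critical points, namely the configurations of Types 0, 1 and 2. All three are nondegenerate, and Type $\nu$ has Morse index $\nu$. Type~0 is the global minimum. There are $(2N+1)(N-1)!$ labeled critical points modulo rotation.
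\label{thm:three}
\end{theorem}

\pf
{\em Enumeration.} Rotate a critical point so that $e_1=h\geq0$. If $h=0$, Lemma~\ref{lem:eigen} gives $k(N-k)e_k=0$ for all $k$, so the configuration is a regular polygon. The regular polygon is indeed critical, by symmetry.

Suppose that $h>0$. By Lemmas~\ref{lem:eigen} and~\ref{lem:circle}, $p=p_{\nu,h}$ with $\nu\in\{0,1\}$ and $\lambda_\nu(h)=h^2$. Hence $e_k=E_k(h)$. If $\nu=0$, all the $e_k$ are positive. If $\nu=1$, there is one change of sign, and~(\ref{eq:parity}) forces $e_k>0$ for $k<N/2$. So $h$ lies in the interval given in Table~\ref{table:match}, and by~(\ref{eq:parity}) it satisfies the equation given there. Thus $h=h_\nu$.

Conversely, take $h=h_\nu$. Put $e_k=E_k(h)$ for $k\leq N/2$, and define the other entries by~(\ref{eq:parity}). The equation in Table~\ref{table:match} makes this definition consistent with~(\ref{eq:rec}) at the middle, so $(A(h)e)_k=h^2e_k$ for $k\leq N/2$. The remaining rows follow by reversal. This eigenvector has $\nu$ changes of sign, so it is the one belonging to $\lambda_\nu$. Lemmas~\ref{lem:eigen} and~\ref{lem:circle} show that it defines a critical point of $V_h$ with $e_1=h$, and hence a critical point of $V$.

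The condition $e_1>0$ fixes the rotation. Types 0 and 1 are therefore distinct, since $e_N=(-1)^\nu$, and each has $N!$ labelings. The polygon has $(N-1)!$ labelings modulo rotation.

\medskip

{\em Nondegeneracy of Types 0 and 1.} Let $\xi$ lie in the kernel of $D^2V$, and write $\delta$ for the derivative along $\xi$. Adding a constant $s$ to every entry of $\xi$ adds $ihs$ to $\delta e_1$. We may therefore assume that $\delta e_1$ is real, and we must show that $\xi=0$. Let $h$ vary too, with $\delta h=\delta e_1$. Then $e_1-h$ and its variation both vanish, so~(\ref{eq:VVh}) gives $\delta(\nabla V_h)=0$.

The polynomial $\Phi$ is determined by Lagrange interpolation from the values~(\ref{eq:values}). Since $\nabla V_h$ and its variation vanish, we get $\delta\Phi=0$. Also $\delta(he_1)=\delta(h^2)$. By~(\ref{eq:coef}), the $\delta e_k$ thus satisfy the linearization of~(\ref{eq:rec}), and so
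$$
\delta e_k \;=\; E_k'(h)\,\delta h, \qquad 0\leq k\leq N .
$$
In particular, these numbers are real.

Points on the unit circle always satisfy $|e_N|=1$ and $e_{N-k}=e_N\bar e_k$. The first relation gives $\delta e_N=0$, and the second then gives $\delta e_{N-k}=(-1)^\nu\delta e_k$. It follows that the left side of the equation in Table~\ref{table:match} has zero variation. Its derivative in $h$ is positive, so $\delta h=0$. Hence $\delta p=0$, and $\xi=0$ because the roots of $p$ are simple.

\medskip

{\em The polygon.} Here the Hessian is circulant. With $\alpha_j=2\pi j/N$, its eigenvalue on the Fourier mode $a\in\{1,\ldots,N-1\}$ is
$$
\sum_{j=1}^{N-1}\left(\frac{1}{4\sin^2(\alpha_j/2)}+\cos\alpha_j\right)(1-\cos a\alpha_j) \;=\;
\begin{cases} -1/2, & a=1,\,N-1,\\ a(N-a)/2, & \mbox{otherwise.}\end{cases}
$$
So Type~2 is nondegenerate with index $2$, in agreement with~\cite{bhw}.

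\medskip

{\em The remaining indices.} For $\nu=0,1$ and $h>0$, let $\theta^\nu(h)$ be the critical point of $V_h$ given by $p_{\nu,h}$. It depends smoothly on $h$, and
$$
\frac{d}{dh}V_h(\theta^\nu(h)) \;=\; -e_1 \;=\; -\frac{\lambda_\nu(h)}{h}.
$$
By Lemma~\ref{lem:circle}, the two critical values have the same limit as $h\to0$. Since $\lambda_0>\lambda_1$, we obtain $V_h(\theta^0(h))<V_h(\theta^1(h))$ for all $h>0$. At $h=h_1$, identity~(\ref{eq:VVh}) gives
$$
V(\theta^0(h_1)) \;\leq\; V_{h_1}(\theta^0(h_1))+\tfrac12(h_1^2+N) \;<\; V_{h_1}(\theta^1(h_1))+\tfrac12(h_1^2+N) \;=\; V(\theta^1(h_1)).
$$
The global minimum of $V$ is thus neither Type~1 nor Type~2. It must be Type~0, which therefore has index $0$.

Finally, $V$ is a Morse function on the open simplex $\{0=\theta_1<\theta_2<\cdots<\theta_N<2\pi\}$, and it tends to $+\infty$ at the boundary. This simplex is connected and contains $N$ minima of Type~0. By the Morse inequalities it contains a critical point of index $1$, and the only candidate is Type~1.
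\enpf

\begin{example}
{\bf The cases $N=3$ and $N=4$.}
For every $N$ we have $t_2=h-1/h$. When $N=3$, Table~\ref{table:match} gives $h_0=\sqrt2+1$ and $h_1=\sqrt2-1$. The angles are $\{0,\pm\pi/4\}$ for Type~0 and $\{\pi,\pm\pi/4\}$ for Type~1. There are $14$ labeled critical points.

When $N=4$, the equation $t_2=0$ gives $h_1=1$ and $p=(w-1)(w^3+1)$. So Type~1 has angles $\{0,\pm\pi/3,\pi\}$. The equation $t_2t_3=6$ reads $h^4-9h^2-4=0$, so $h_0^2=(9+\sqrt{97})/2$. The angles of Type~0 satisfy $4\cos\theta=h_0\pm\sqrt{10-h_0^2}$, and are approximately $\pm16.8^\circ$ and $\pm54.7^\circ$.
\end{example}

The recurrence also determines the shape of these configurations when $N$ is large.

\begin{theorem}
For $\nu=0,1$ we have $h_\nu/N\to1/2$ as $N\to\infty$, and the empirical measure $N^{-1}\sum_j\delta_{\theta_j}$ of Type $\nu$ converges weakly to $(1+\cos\theta)\,d\theta/2\pi$.
\label{thm:large}
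\end{theorem}

\pf
Let $h=h_\nu$, and let $K$ be the largest integer less than $N/2$. Then $h\in J_K$, so $d_k=1-q_k$ lies in $[0,1)$ for $k\leq K$. Since $h=e_1\leq N$, equation~(\ref{eq:ricc}) gives
$$
d_{k+1}\geq\frac1{N^2} \qquad\mbox{and}\qquad d_{k+1}\geq\frac{k(N-k)}{h^2}\,d_k \qquad (1\leq k<K).
$$
Suppose that $h\leq\alpha N$ for infinitely many $N$, where $\alpha<1/2$. Choose $\beta<1/2$ with $\beta(1-\beta)>\alpha^2$. For $\beta N\leq k<K$, each step multiplies $d_k$ by at least $\beta(1-\beta)/\alpha^2>1$. Then $d_K$ grows exponentially in $N$, a contradiction. Hence $\liminf h/N\geq1/2$.

Let $s_a=\sum_j\zeta_j^a$. Multiplying~(\ref{eq:grad}) by $\zeta_j^a$ and adding over $j$ gives
$$
h(s_{a-1}-s_{a+1}) \;=\; (N-a)s_a+\sum_{b=1}^{a-1}s_bs_{a-b}, \qquad a\geq1 .
$$
Since $s_0=N$ and $s_1=h$, we find $s_2=1$ and $s_3=-(N-2)/h$. Because $N/h$ is bounded, induction shows that $s_a$ is bounded in $N$ for each fixed $a\geq2$. Every weak limit of the empirical measures thus has density $(1+2\gamma\cos\theta)/2\pi$, where $\gamma\geq1/2$ is the corresponding limit of $h/N$. The density is nonnegative, so $\gamma=1/2$.
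\enpf

The same density appears at the transition point of the Gross--Witten model~\cite{GW}.

\subsection{Continuation and counting}

\begin{theorem}
For each $N\geq3$ there is a number $m_N>N$ such that the following hold when $|m|>m_N$.
\begin{itemize}
\item[{\bf (i)}] The configuration of Type $\nu$ continues to a nondegenerate relative equilibrium with an axis of symmetry, which we also call Type $\nu$. Its Morse index as a critical point of $F$ is $\nu$ if $m>0$, and $N-1-\nu$ if $m<0$.
\item[{\bf (ii)}] If $m<0$, there are no other relative equilibria. Thus there are exactly three up to relabeling, and $(2N+1)(N-1)!$ in all.
\item[{\bf (iii)}] If $m>0$, every other relative equilibrium has Morse index at least one.
\end{itemize}
\label{thm:count}
\end{theorem}

\pf
Take $\sigma=1$ and fix $\theta_1=0$. Omit equation~(\ref{eq:ang}) for $j=1$, which follows from the others. The remaining system~(\ref{eq:rad}),~(\ref{eq:ang}) is analytic near $\ep=0$, $\rho_j=1$, $\theta=\theta^*$, where $\theta^*$ is any critical point of $V$. Its Jacobian there is block triangular. The diagonal blocks are $2\,\mathrm{Id}$ and the Hessian $D^2V(\theta^*)$ in the variables $\theta_2,\ldots,\theta_N$, which is invertible by Theorem~\ref{thm:three}.

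The Implicit Function Theorem gives a locally unique solution for small $\ep$. By uniqueness, it inherits the symmetries of $\theta^*$, and the continuation commutes with relabeling. The Hessian of $F$ at this solution is
$$
\begin{bmatrix} 2\,\mathrm{Id}+O(\ep) & O(\ep)\\ O(\ep) & \ep D^2V(\theta^*)+O(\ep^2)\end{bmatrix}.
$$
The Schur complement of the first block is $\ep D^2V(\theta^*)+O(\ep^2)$. This proves (i).

By Lemma~\ref{lem:limit}, $\sigma=1$ for every relative equilibrium once $|\ep|$ is small. If (ii) or (iii) failed for arbitrarily large $|m|$, there would be a sequence of relative equilibria with $\ep\to0$, none of Type 0, 1 or 2, each having $\ep<0$ or Morse index zero. The second alternative of Lemma~\ref{lem:limit} is impossible for such a sequence. The first contradicts local uniqueness.
\enpf

\subsection{A continuum at $m=-1/2$}

The finiteness in Theorem~\ref{thm:count}(ii) does not persist for all negative $m$. In this subsection we use the original circulations $\Gamma_0=m$ and $\Gamma_j=1$. We group the satellites into pairs $\pm z$ and describe each pair by its invariant $z^2$.

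\begin{theorem}
If $N=4k$ with $k\geq1$ and $m=-1/2$, there is a continuum of inequivalent relative equilibria.
\label{thm:continuum}
\end{theorem}

\pf
For real $Z_1<\cdots<Z_{2k}$, let
$$
G(Z) \;=\; \sum_{j>k}Z_j-\sum_{j\leq k}Z_j-\sum_{i<j}\ln(Z_j-Z_i).
$$
This function is invariant under translation, and its linear part is at least $Z_{2k}-Z_1$. So $G\to\infty$ when $Z_{2k}-Z_1\to\infty$ or when a gap tends to zero. Hence $G$ attains its minimum, and at a minimum
$$
\sum_{i\neq j}\frac1{Z_j-Z_i} \;=\; \begin{cases} \phantom{-}1, & j>k,\\ -1, & j\leq k.\end{cases}
$$
Choose $s\in(Z_k,Z_{k+1})$. Put the vortex of circulation $-1/2$ at the origin, and put satellites at both square roots of each $Z_j-s$. These roots are real for $j>k$ and imaginary for $j\leq k$. Then $c=0$, and~(\ref{eq:RE}) holds at the origin by symmetry. At a satellite $z$ with $z^2=Z_j-s$, the right side of~(\ref{eq:RE}) is
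$$
-\frac1{2z}+\frac1{2z}+\sum_{i\neq j}\frac{2z}{Z_j-Z_i} \;=\; 2\bar z .
$$
We obtain a relative equilibrium with $\omega=2$ for every $s$. The ratio of the distances from the origin to the innermost satellites on the two axes takes every positive value as $s$ varies. The family therefore contains a continuum of shapes.
\enpf

\section{Linear Stability of Solutions}

We return to the circulations $\Gamma_0=1$, $\Gamma_j=\ep$, with $0<|\ep|<1/N$.

\subsection{Background and a lemma on eigenvalues}

The center of vorticity is conserved, so it suffices to follow the relative positions $x=(x_1,\ldots,x_N)$. In the frame rotating with angular velocity $\omega=\Gamma$, we have $\Gamma_j\dot z_j=-i\nabla_j(\ep F)$ for $0\leq j\leq N$. Subtracting the equation for $\dot z_0$ gives
\begin{equation}
\dot x \;=\; -iP\,\nabla F(x), \qquad P=\mathrm{Id}+\ep\,\mathbf{1}\mathbf{1}^T, \qquad \mathbf{1}=(1,\ldots,1)^T.
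\label{eq:flow}
\end{equation}
The eigenvalues of $P$ are $1$ and $\Gamma$. Thus $P$ is positive definite {\em for either sign of $\ep$}.

Rotation and scaling force a double zero eigenvalue in the linearization of~(\ref{eq:flow}) at a relative equilibrium.

\begin{define}
A relative equilibrium is {\em linearly stable} if the other $2N-2$ eigenvalues are nonzero, purely imaginary and semisimple. It is {\em unstable} if some eigenvalue has positive real part.
\end{define}

For circulations of one sign, the next lemma is due to Roberts~\cite{stab,morse}; see also~\cite[Lemma 3.1]{MR}. Because $P$ is positive definite, his argument covers both signs of $\ep$. We include it for completeness.

\begin{lemma}
At a critical point of $F$ with $\sigma=1$, the number of pairs of nonzero real eigenvalues equals the Morse index. All other eigenvalues lie on the imaginary axis. A nondegenerate minimum of $F$ is linearly stable, and is Lyapunov stable modulo rotation.
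\label{lem:stab}
\end{lemma}

\pf
The quadratic part of $F$ has Hessian $\Gamma\,\mathrm{Id}-\ep\mathbf{1}\mathbf{1}^T=\Gamma P^{-1}$. The logarithmic part is locally the real part of a holomorphic function, so its Hessian $B$ anticommutes with multiplication by $i$. The real-linear operator $PB$ therefore anticommutes with $i$, and it is self-adjoint for the real inner product defined by $P^{-1}$. Hence $\mathbb{C}^N$ is an orthogonal sum of $N$ real planes, each spanned by vectors $v$ and $iv$ with
$$
PBv=\Gamma\mu v, \qquad PB(iv)=-\Gamma\mu\, iv, \qquad \mu\geq0 .
$$
On such a plane, $D^2F=P^{-1}(\Gamma+PB)$ has eigenvalues $\Gamma(1\pm\mu)$ relative to this inner product. The linearization $-i(\Gamma+PB)$ of~(\ref{eq:flow}) preserves the plane, and has eigenvalues $\pm\Gamma\sqrt{\mu^2-1}$ on it. So each $\mu>1$ contributes one to the Morse index and gives one real pair, while each $\mu\leq1$ does neither.

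At a nondegenerate minimum, one plane has $\mu=1$ and all the others have $\mu<1$. This gives linear stability. Lyapunov stability modulo rotation follows because $F$ is conserved and has a strict local minimum modulo rotation.
\enpf

\subsection{Stability and eigenvalue structure}

\begin{theorem}
Let $N\geq3$ and $|m|>m_N$. The stability of the relative equilibria with circulations $(m,1,\ldots,1)$ is as follows.
\begin{itemize}
\item[{\bf (i)}] If $m>0$, Type~0 is linearly stable and Lyapunov stable modulo rotation. It minimizes $H$ on its level set of $I$. Every other relative equilibrium is unstable. Types 1 and 2 have exactly one and two pairs of nonzero real eigenvalues, respectively.
\item[{\bf (ii)}] If $m<0$, Type $\nu$ has exactly $N-1-\nu$ pairs of nonzero real eigenvalues. For $N\geq4$, every relative equilibrium is unstable. For $N=3$, the centered equilateral triangle is the only stable one.
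\end{itemize}
\label{thm:stable}
\end{theorem}

\pf
Apply Lemma~\ref{lem:stab} to the Morse indices in Theorem~\ref{thm:count}. This gives all the statements about eigenvalues and stability. If $m>0$, then $F$ is proper and bounded below, so it has a global minimum. That critical point has index zero and must be of Type~0. It minimizes $H+\frac\omega2I$, and hence minimizes $H$ on its level set of $I$.
\enpf

\begin{remark}
Our proof does not give an explicit value for $m_N$. It must grow with $N$. The centered regular polygon is stable on an interval of values of $m$ with right endpoint $(N-1)^2/4$~\cite{cs}, so $m_N\geq(N-1)^2/4$.
\end{remark}

\section{Conclusion}

Symmetric functions reduce the limiting problem for $N$ identical satellites to one monotone equation for each of two symmetry types. This yields all critical points of the limiting potential, their nondegeneracy and their Morse indices, for every $N$. When $|m|$ is large it also yields all stable relative equilibria, and when $m$ is large and negative it yields all relative equilibria.

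Two questions remain. For large positive $m$ we have shown that solutions with clusters are unstable, but we have not counted them. That would require the limiting problem with unequal satellites, for which the recurrence is not available. We also do not know how far the list of three solutions extends toward $m=-N$. Theorem~\ref{thm:continuum} shows that it cannot cover all negative $m$ when $4$ divides $N$.

\end{document}
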